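\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\Ad}{A^{\delta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ov}[1]{\overline{#1}}

\title[A direct proof of slanted canonicity]{A Direct Proof of the Slanted Canonicity of Analytic Inductive Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Rudder and Palmigiano that analytic inductive inequalities, in any signature, are canonical over lattice expansions whose operations take closed or open values in the canonical extension. The theorem is reduced to the fact that a finite acyclic system of inequalities which is solvable in the canonical extension of a lattice is solvable in the lattice itself, and this fact is proved by one induction on the variables. The argument stays in the original language, and needs neither the algorithm ALBA, nor residuals, nor Ackermann lemmas.
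\end{abstract}

\maketitle

\section{Introduction}

The present paper concerns canonicity for \emph{slanted} lattice expansions, that is, lattices $A$ with operations that send tuples from $A$ to closed or open elements of the canonical extension $\Ad$. Maps of this kind were studied in \cite{GJ04,PSZ17}. They arise from subordination algebras \cite{BBSV17} and quasi-modal algebras \cite{Ce01}, and from G\"odel-McKinsey-Tarski translations \cite{CPZ19}. De Rudder and Palmigiano \cite[Theorem 4.1]{DP21} proved that if an \emph{analytic inductive} inequality \cite{GMPTZ} holds whenever its variables take values in $A$, then it holds whenever they take values in $\Ad$. Their theorem strengthens a Sahlqvist-type result for subordination algebras \cite{DHS20}, and yields transfer results for canonicity.

The proof in \cite{DP21} is, to our knowledge, the only one available at this level of generality. It enlarges the language with nominals, co-nominals and the residuals of all connectives, and runs the algorithm ALBA to compute terms for the minimal valuations. It then tracks the syntactic shape of these terms through the run, derives two restricted Ackermann lemmas from six topological lemmas, and concludes with the correctness theorem for ALBA from \cite{CP19}. The later results of Zhao \cite{Zh22} on modal subordination algebras are also obtained with ALBA. For algebras in the usual sense, there are algebraic proofs of canonicity due to J\'onsson \cite{Jo94}, Ghilardi and Meloni \cite{GM97} and Suzuki \cite{Su11}; their relation to the algorithmic method is studied in \cite{PSZ17,CP20}.

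In the present paper, we prove the theorem in full directly from denseness and compactness. Two observations shorten the argument. First, an analytic inductive inequality has an outer layer (its Skeleton) and an inner layer (its PIA-subterms), and changing all signs turns one kind of layer into the other. Hence a single lemma serves for both, and reduces canonicity to finding a solution in $A$ of a finite acyclic system which has a solution $v$ in $\Ad$. Second, the minimal valuation for such a system need not be computed. We define it as a meet of assignments \emph{into $A$}, so that it is closed by definition. What remains to be shown is that it lies below $v$, and this is a short induction (Proposition \ref{prop:acyclic}). Residuals, and the lemmas about them, are then no longer needed.

Several ingredients have earlier sources. Passing through a closed minimal valuation and applying compactness is the strategy of Sambin and Vaccaro \cite{SV89}, and Lemma \ref{lem:skeleton}.3 is a form of Esakia's lemma. Approximation by closed and open elements, rather than by irreducible ones, comes from \cite{GM97,CP20}. The closure of the solutions of PIA conditions under meets is the intersection property of van Benthem \cite{vB05}. Acyclicity conditions of the kind we use go back to Goranko and Vakarelov \cite{GV06}, and appear in the work of Ciabattoni, Galatos and Terui on MacNeille completions \cite{CGT12}. Lemma \ref{lem:operators} is known (cf.~\cite[Lemma 4.6]{GH01} and \cite[Lemmas 3.5 and 8.1]{DP21}); we prove it by a condensed version of the argument in \cite{DP21}. Our contribution is the reduction to Proposition \ref{prop:acyclic} and the proof of that proposition.

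\medskip\noindent\emph{Structure of the paper.} Section \ref{sec:prelim} fixes notation for canonical extensions and analytic inductive inequalities. Section \ref{sec:slanted} recalls slanted algebras, and proves one lemma on their operations and one on Skeleton inequalities. Section \ref{sec:main} proves the canonicity theorem. Section \ref{sec:concl} comments on the scope of the method, and Section \ref{sec:appendix} explains our convention on nullary connectives.

\section{Preliminaries}\label{sec:prelim}

The definitions in this section and the next follow \cite[Sections 2 and 3]{DP21}. All lattices are bounded, and distributivity is not assumed.

\subsection{Canonical extensions}

An \emph{order-type} over $n$ is a tuple $\epsilon\in\{1,\partial\}^n$, and $\epsilon^\partial$ is obtained from it by interchanging $1$ and $\partial$. For a lattice $L$, we write $L^1$ for $L$, $L^\partial$ for its order-dual, and $L^\epsilon$ for $\prod_i L^{\epsilon_i}$.

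Let $A$ be a bounded sublattice of a complete lattice $\Ad$. Meets of subsets of $A$ are called \emph{closed}, joins of subsets of $A$ are called \emph{open}, and elements of $A$ are called \emph{clopen}. The lattice $\Ad$ is the \emph{canonical extension} of $A$ if it has the following two properties.
\begin{itemize}
\item \emph{Denseness}: every element is a join of closed elements and a meet of open elements.
\item \emph{Compactness}: if $S$ is a set of closed elements, $T$ is a set of open elements and $\bigwedge S\le\bigvee T$, then $\bigwedge S'\le\bigvee T'$ for some finite $S'\subseteq S$ and $T'\subseteq T$.\footnote{Compactness is usually stated for $S,T\subseteq A$. The present form follows by writing each member of $S$ as a meet, and each member of $T$ as a join, of elements of $A$.}
\end{itemize}
Every lattice has a canonical extension, unique up to isomorphism \cite[Propositions 2.6 and 2.7]{GH01}, and the canonical extension of $A^\epsilon$ is $(\Ad)^\epsilon$ \cite[Theorem 2.8]{DGP05}.

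\emph{Whenever we work in $(\Ad)^\epsilon$ or in one of its factors, all order-theoretic notions refer to that lattice.} For instance, a tuple in $(\Ad)^\epsilon$ is closed if its $i$th entry is a closed element of $\Ad$ when $\epsilon_i=1$, and an open element of $\Ad$ when $\epsilon_i=\partial$.

\subsection{Analytic inductive LE-inequalities}

An \emph{LE-signature} (for lattice expansion) consists of disjoint sets $\F$ and $\G$ of connectives, each connective $h$ having a finite arity and an order-type $\epsilon_h$ over that arity. Terms are built from variables, $\top$ and $\bot$ by means of $\wedge$, $\vee$ and the connectives $f\in\F$ and $g\in\G$.

The nodes of the generation trees of an inequality $s\le t$ carry signs. The root of $s$ is positive and the root of $t$ is negative. A child has the sign of its parent, except that the sign changes at the $i$th argument of $h\in\F\cup\G$ when $\epsilon_h(i)=\partial$. The connective nodes are divided as follows:
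\[
\text{\emph{Skeleton}:}\quad +\vee,\ \ -\wedge,\ \ +f,\ \ -g;
\qquad\qquad
\text{\emph{PIA}:}\quad -\vee,\ \ +\wedge,\ \ -f,\ \ +g.
\]
Variables, $\top$ and $\bot$ belong to neither class. Changing the sign of a node interchanges the two classes. The nodes $-f$ and $+g$ of arity at least $2$ are called \emph{SRR} nodes. Given an order-type $\epsilon$ on the variables $p_1,\dots,p_n$, the \emph{critical} leaves are the leaves $+p_i$ with $\epsilon_i=1$ and the leaves $-p_i$ with $\epsilon_i=\partial$.

\begin{definition}\label{def:analytic}
An inequality in the variables $p_1,\dots,p_n$ is \emph{analytic inductive} if, for some order-type $\epsilon$ and some strict partial order $<_\Omega$ on its variables,
\begin{itemize}
\item[(A1)] every branch is \emph{good}: no Skeleton node lies in the scope of a PIA node;
\item[(A2)] if one argument of an SRR node contains a critical leaf $p_i$, then its other arguments contain no critical leaf, and contain only variables $p_j$ with $p_j<_\Omega p_i$.
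\end{itemize}
\end{definition}

We always number the variables so that $p_j<_\Omega p_i$ implies $j<i$.

\section{Slanted LE-algebras and their canonical extensions}\label{sec:slanted}

\subsection{Basic definitions and properties}

\begin{definition}
A \emph{slanted LE-algebra} $\bba$ is a lattice $A$ together with
\begin{enumerate}
\item for each $f\in\F$, a map $f\colon A^{\epsilon_f}\to\Ad$ which has closed values and preserves finite joins, including the empty one, in each coordinate;
\item for each $g\in\G$, a map $g\colon A^{\epsilon_g}\to\Ad$ which has open values and preserves finite meets, including the empty one, in each coordinate.
\end{enumerate}
Its \emph{canonical extension} $\bba^\delta$ is the algebra on $\Ad$ whose operations $f^\sigma$ and $g^\pi$ are given by
\begin{align*}
f^\sigma(\ov k)&=\bigwedge\{f(\ov a)\mid \ov k\le\ov a\in A^{\epsilon_f}\},
& f^\sigma(\ov u)&=\bigvee\{f^\sigma(\ov k)\mid \ov k\le\ov u,\ \ov k\text{ closed}\},\\
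g^\pi(\ov o)&=\bigvee\{g(\ov a)\mid \ov o\ge\ov a\in A^{\epsilon_g}\},
& g^\pi(\ov u)&=\bigwedge\{g^\pi(\ov o)\mid \ov o\ge\ov u,\ \ov o\text{ open}\}.
\end{align*}
Here the tuples lie in $(\Ad)^{\epsilon_f}$ and $(\Ad)^{\epsilon_g}$ respectively, $\ov k$ is closed, $\ov o$ is open, and $\ov u$ is arbitrary.
\end{definition}

The maps $f^\sigma$ and $g^\pi$ are monotone on these products and extend $f$ and $g$, so we omit the superscripts. From now on, a slanted LE-algebra $\bba$ is fixed.

\begin{lemma}\label{lem:operators}
Let $f\in\F$, regarded as a map $(\Ad)^{\epsilon_f}\to\Ad$.
\begin{enumerate}
\item If $\ov k$ is closed, then so is $f(\ov k)$. If moreover $f(\ov k)\le o$ with $o$ open, then $f(\ov a)\le o$ for some clopen $\ov a\ge\ov k$.
\item $f$ preserves arbitrary joins in each coordinate.
\end{enumerate}
The same holds for each $g\in\G$, regarded as a map $(\Ad)^{\epsilon_g^\partial}\to(\Ad)^\partial$.
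\end{lemma}

\begin{proof}
1. By definition, $f(\ov k)$ is the meet of the down-directed family of closed elements $f(\ov a)$ with $\ov a\ge\ov k$ clopen. So it is closed, and compactness gives the second claim.

2. We treat the first coordinate. Fix an open $o$. For a closed tuple $\ov l$ in the remaining coordinates, let $I_{\ov l}$ be the set of clopen $a$ with $f(a,\ov l)\le o$. It contains $\bot$, since $f(\bot,\ov l)\le f(\bot,\ov\top)=\bot$. If $a,a'\in I_{\ov l}$, then item 1 gives clopen $\ov b,\ov b{}'\ge\ov l$ with $f(a,\ov b)\le o$ and $f(a',\ov b{}')\le o$. Therefore
\[
f(a\vee a',\ov l)\le f(a\vee a',\ov b\wedge\ov b{}')=f(a,\ov b\wedge\ov b{}')\vee f(a',\ov b\wedge\ov b{}')\le o,
\]
and $a\vee a'\in I_{\ov l}$. Hence, for closed $k$, item 1 and compactness yield
\[
f(k,\ov l)\le o\quad\text{iff}\quad k\le a\text{ for some }a\in I_{\ov l}\quad\text{iff}\quad k\le\bigvee I_{\ov l}.
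\]
By denseness and the definition of $f^\sigma$, it follows that for arbitrary $u$ and $\ov w$,
\[
f(u,\ov w)\le o\quad\text{iff}\quad u\le\bigvee I_{\ov l}\ \text{ for every closed }\ov l\le\ov w.
\]
The condition on the right is preserved by arbitrary joins in $u$. So $f(\bigvee U,\ov w)$ and $\bigvee_{u\in U}f(u,\ov w)$ have the same open upper bounds, and are equal by denseness.

The statement about $g$ is the statement about $f$ for the lattice $A^\partial$.
\end{proof}

\subsection{Inequalities and their solution sets}

An \emph{assignment} sends variables to elements of $\Ad$, and is \emph{admissible} if its values lie in $A$. Terms are always evaluated in $\bba^\delta$.

\begin{definition}
An inequality is \emph{s-canonical} if, in every slanted LE-algebra in which it holds under all admissible assignments, it holds under all assignments.
\end{definition}

A \emph{Skeleton inequality} is an inequality which contains no PIA node, no $\top$ and no $\bot$, and in which each of the variables $x_1,\dots,x_r$ occurs exactly once. It is \emph{definite} if it contains neither $\vee$ nor $\wedge$. Put $\eta_j=1$ if $x_j$ is positive and $\eta_j=\partial$ if it is negative. The \emph{solution set} of the inequality is the set of tuples satisfying it, regarded as a subset of $(\Ad)^\eta$.

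\begin{lemma}\label{lem:skeleton}
Let $S\subseteq(\Ad)^\eta$ be the solution set of a Skeleton inequality.
\begin{enumerate}
\item $S$ is a down-set, and is closed under non-empty joins in each coordinate, the other coordinates being fixed.
\item If the inequality is definite, then $S$ contains every tuple having an entry which is the least element of its factor.
\item If the inequality is definite, then every closed tuple in $S$ lies below a clopen tuple in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on the number of connectives. For $x_1\le x_2$ we have $\eta=(1,\partial)$, and items 1 and 2 are clear. Item 3 holds because, by compactness, $k\le o$ with $k$ closed and $o$ open implies $k\le a\le o$ for some $a\in A$.

Otherwise, choose a connective node $h$ whose arguments are all variables, and replace that subterm with a fresh variable. This gives a smaller Skeleton inequality, with solution set $S'$, and
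\[
(\ov u,\ov w)\in S\quad\text{iff}\quad(h(\ov u),\ov w)\in S'.
\]
By order-duality we may assume that the node is positive, so that $h$ is $\vee$ or some $f\in\F$. By Lemma \ref{lem:operators}.2, in both cases $h$ is monotone and preserves non-empty joins in each coordinate, and in the second case it also preserves the empty join. So items 1 and 2 pass from $S'$ to $S$.

For item 3 we have $h=f$. If $(\ov k,\ov l)\in S$ is closed, then $(f(\ov k),\ov l)\in S'$ is closed by Lemma \ref{lem:operators}.1, so it lies below a clopen $(b,\ov c)\in S'$. The same lemma gives a clopen $\ov a\ge\ov k$ with $f(\ov a)\le b$. Then $(f(\ov a),\ov c)\in S'$, that is, $(\ov a,\ov c)\in S$.
\end{proof}

\section{Slanted canonicity of analytic inductive LE-inequalities}\label{sec:main}

We begin with the theorem, whose proof reduces it to solving a finite system of inequalities in $A$. The rest of the section solves that system.

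\begin{theorem}[De Rudder and Palmigiano]\label{thm:main}
In every LE-signature, every analytic inductive inequality is s-canonical.
\end{theorem}

\begin{proof}
Let $s\le t$ be analytic inductive, and suppose that it holds in $\bba$ under all admissible assignments. Replace each maximal subterm containing no Skeleton node with a fresh variable. By (A1), all the remaining connectives are Skeleton nodes. Thus $s\le t$ is obtained from a Skeleton inequality by substituting terms $\alpha_1,\dots,\alpha_r$ for $x_1,\dots,x_r$, and all connectives in these terms are PIA nodes of $s\le t$. Let $S\subseteq(\Ad)^\eta$ be the solution set of that Skeleton inequality. An assignment $v$ satisfies $s\le t$ iff $\ov\alpha(v)\in S$.

Let $v$ be any assignment, and let $\ov k\le\ov\alpha(v)$ be closed in $(\Ad)^\eta$. Then $v$ is a solution of the following system, in which the inequalities are read in $\Ad$:
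\begin{equation}\label{eq:system}
k_j\le\alpha_j\quad(\eta_j=1),\qquad\qquad \alpha_j\le k_j\quad(\eta_j=\partial).
\end{equation}
By Lemma \ref{lem:split} and Proposition \ref{prop:acyclic} below, the system has an admissible solution $w$. So $\ov k\le\ov\alpha(w)$, and $\ov\alpha(w)\in S$ by hypothesis. Since $S$ is a down-set, $\ov k\in S$.

Hence $S$ contains every closed tuple below $\ov\alpha(v)$. By denseness and Lemma \ref{lem:skeleton}.1, applied to one coordinate at a time, $\ov\alpha(v)\in S$.
\end{proof}

\begin{definition}
Fix an order-type $\epsilon$ on $p_1,\dots,p_n$. A \emph{constraint} is obtained from a definite Skeleton inequality by replacing each variable either with one of $p_1,\dots,p_n$ (repetitions allowed) or with a \emph{parameter}. A parameter is an element of $\Ad$, which must be closed if its position is positive and open if its position is negative.

A \emph{head} is a leaf $-p_i$ with $\epsilon_i=1$ or a leaf $+p_i$ with $\epsilon_i=\partial$. An \emph{acyclic system} is a finite set of constraints such that, whenever one of them has a head $p_i$, every other variable occurrence in that constraint is an occurrence of some $p_j$ with $j<i$. In particular, each of its constraints has at most one head.
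\end{definition}

\begin{lemma}\label{lem:split}
The system \eqref{eq:system} has the same solutions as some acyclic system.
\end{lemma}

\begin{proof}
The sign of each node of $\alpha_j$ in \eqref{eq:system} is opposite to its sign in $s\le t$. So all connectives in \eqref{eq:system} are Skeleton nodes, and its heads are the critical leaves of $s\le t$. The elements $k_j$ qualify as parameters, and so do $\top$ and $\bot$, which are clopen.

It remains to remove the nodes $+\vee$ and $-\wedge$. By Lemma \ref{lem:skeleton}.1, an inequality of the system containing a subterm $\gamma\vee\gamma'$ or $\gamma\wedge\gamma'$ is equivalent to the two inequalities obtained by replacing that subterm with $\gamma$ and with $\gamma'$. Repeating this step, we reach a finite set of constraints.

Suppose that one of them contains a head $p_i$ and another variable occurrence $p_j$. These two leaves lie in different arguments of some connective from $\F\cup\G$. In $s\le t$, that connective is a PIA node of arity at least $2$, hence an SRR node. By (A2), $p_j<_\Omega p_i$, and so $j<i$.
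\end{proof}

\begin{prop}\label{prop:acyclic}
An acyclic system which has a solution has an admissible solution.
\end{prop}

\begin{proof}
We identify assignments with elements of $(\Ad)^\epsilon$, and work in this lattice and its factors throughout. The admissible assignments are its clopen elements.

For $u\in(\Ad)^\epsilon$, let $G(u)$ mean that $u$ satisfies all constraints without a head. For $x\in(\Ad)^{\epsilon_i}$, let $R_i(u,x)$ mean that all constraints with head $p_i$ hold when the head has the value $x$ and the other variables take their values from $u$. Thus $u$ is a solution iff $G(u)$ holds and $R_i(u,u_i)$ holds for every $i$. By acyclicity, $R_i(u,x)$ depends only on $u_1,\dots,u_{i-1}$ and $x$.

In Lemma \ref{lem:skeleton}, the factor belonging to an occurrence of $p_j$ is the dual of $(\Ad)^{\epsilon_j}$ if the occurrence is a head, and is $(\Ad)^{\epsilon_j}$ otherwise. The lemma therefore gives:
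\begin{itemize}
\item[(a)] $G(u)$ and $R_i(u,x)$ remain true when $u$ decreases and $x$ increases.
\item[(b)] $R_i(u,\top)$ holds, and $R_i(u,x)$ and $R_i(u,y)$ together imply $R_i(u,x\wedge y)$.
\item[(c)] Let $k$ be closed and $o$ be open. If $G(k)$, then $G(a)$ for some clopen $a\ge k$. If $R_i(k,o)$, then $R_i(a,b)$ for some clopen $a\ge k$ and $b\le o$.
\end{itemize}
To see (c), apply Lemma \ref{lem:skeleton}.3 to each of the finitely many constraints involved, obtaining a clopen bound for each leaf. Let $a_j$ be the meet of the bounds for the non-head occurrences of $p_j$, and let $b$ be the join of the bounds for the heads. Since solution sets are down-sets, the constraints hold with these values and the original parameters.

Now let $v$ be a solution, and define
\[
W=\{a\in A^\epsilon\mid R_i(a,a_i)\text{ for all }i\},\qquad\qquad m=\bigwedge W.
\]
Then $m$ is closed. By (a) and (b), $W$ contains $\top$ and is closed under binary meets. By compactness, every clopen element above $m$ is thus above a member of $W$. So, by (a), when (c) is applied with $k=m$ we may take $a\in W$.

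We show that $m_i\le v_i$ by induction on $i$. Let $o\ge v_i$ be open. Since $R_i(v,v_i)$ holds and $m_j\le v_j$ for all $j<i$, we have $R_i(m,o)$ by (a). By (c), $R_i(a,b)$ holds for some $a\in W$ and some clopen $b\le o$. Then
\[
(a_1,\dots,a_{i-1},\,b,\,\top,\dots,\top)\in W.
\]
Indeed, the condition on $R_j$ holds for $j<i$ because $a\in W$, for $j=i$ because $R_i(a,b)$, and for $j>i$ by (b). Hence $m_i\le b\le o$. As $o$ was arbitrary, $m_i\le v_i$ by denseness.

Thus $m\le v$, and $G(m)$ follows from $G(v)$ by (a). By (c), $G(a)$ holds for some $a\in W$, and this $a$ is an admissible solution.
\end{proof}

\begin{example}
Let $g$ have order-type $(\partial,1)$. The transitivity law
\[
g(p_1,p_2)\wedge g(p_2,p_3)\le g(p_1,p_3)
\]
of \cite[Example 3.3]{DP21} is analytic inductive for $\epsilon=(1,1,1)$ and $p_1<_\Omega p_2<_\Omega p_3$. Its Skeleton inequality is $x_1\le g(x_2,x_3)$, and Lemma \ref{lem:split} produces the system
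\[
k_2\le p_1,\qquad k_1\le g(p_1,p_2),\qquad k_1\le g(p_2,p_3),\qquad p_3\le k_3,
\]
where $k_1,k_2$ are closed and $k_3$ is open in $\Ad$. The first three constraints have heads $p_1$, $p_2$ and $p_3$ respectively, and define $W$. The last one is $G$.
\end{example}

\begin{remark}[The distributive setting]
Over distributive lattices, the class of inequalities is enlarged in \cite{DP21} by also allowing $+\wedge$ and $-\vee$ as Skeleton nodes, and $+\vee$ and $-\wedge$ as SRR nodes. Theorem \ref{thm:main} covers this class as well. Add a copy of $\wedge$ to $\F$ and a copy of $\vee$ to $\G$, and use the copies at the nodes which play the new roles. Distributivity gives the required preservation properties, and by denseness the extensions of the copies are the meet and the join of $\Ad$.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have derived slanted canonicity from the definition of the canonical extension, by way of Lemmas \ref{lem:operators}, \ref{lem:skeleton} and \ref{lem:split} and Proposition \ref{prop:acyclic}. The two hypotheses play separate roles: (A1) divides the inequality into two layers, and (A2) makes the resulting system acyclic.

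\medskip\noindent\emph{Constructive canonicity and correspondence.} The proof uses neither irreducible elements nor the axiom of choice, so, like the proof in \cite{DP21}, it applies to constructive canonical extensions. Unlike a run of ALBA, it does not produce a first-order correspondent.

\medskip\noindent\emph{From inequalities to quasi-inequalities.} Let $s\le t$ be analytic inductive, and let $\Gamma$ be a parameter-free acyclic system for the same order-type and the same numbering of the variables. Adding $\Gamma$ to the system \eqref{eq:system} shows that the quasi-inequality $\Gamma\Rightarrow s\le t$ also passes from admissible to arbitrary assignments. For modal subordination algebras, the canonicity of quasi-inequalities is studied in \cite{Zh22}.

\section{Appendix: nullary connectives}\label{sec:appendix}

The table of Skeleton and PIA nodes in \cite{DP21} lists only connectives of positive arity. We have classified nullary connectives by the same rule as the others, and have allowed $\top$ and $\bot$ in every position. The proof would equally allow any constant interpreted in $A$ in every position. The following example shows that slanted constants cannot be given the same freedom.

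Let $A$ be the algebra of clopen subsets of the one-point compactification $X=\mathbb N\cup\{\infty\}$, so that $\Ad=\mathcal P(X)$. Interpret a nullary $c\in\F$ as $\{\infty\}$. Interpret $g\in\G$, of order-type $(1,1)$, by $g(a,b)=X$ if $a\cup b=X$ and $g(a,b)=\varnothing$ otherwise. The extension $g^\pi$ is given by the same rule: on open sets because $X$ is compact, and on arbitrary sets because complements of points are open. The inequality $g(c,p)\le p$ holds for every clopen $p$, since the only clopen set containing $\mathbb N$ is $X$, but it fails for $p=\mathbb N$. It violates Definition \ref{def:analytic} only in that the Skeleton node $+c$ lies in the scope of the PIA node $+g$.

\end{document}
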